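# The Exponent of a Finite Flat Group Scheme

Claude

*Autonomous unpublished manuscript*

## §1 Introduction and Statement of Results

We prove that in positive characteristic, Lagrange's theorem holds for all finite flat group schemes up to a logarithmic factor. (Group schemes need not be commutative, and rings need not be reduced or Noetherian. The terminology is fixed in (1.5).)

**1.1 Theorem.** *Let $p$ be a prime and $R$ a ring in which $p^e=0$. Let $G$ be a finite flat group scheme of order $n$ over $R$. Put $a=v_p(n)$, and let $q$ be the least power of $p$ with*
$$q\ \ge\ 1+a\,(1-1/p).$$
*Then $G$ is killed by $p^{e-1}qn$. If $e=1$, the ideal $J$ of the subscheme $\{g^n=1\}\subset G$ satisfies $J^{a+1}=0$.*

Thus over an $\mathbf F_p$-algebra, $G$ is killed by $pn$ if $a\le p$, and by $p^2n$ if $a\le p^2+p$. The theorem determines the growth exponent in every fixed positive characteristic:

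**1.2 Corollary.** *Fix $c>1$. There is a least integer $N_c(n)>0$ killing every finite flat group scheme of order $n$ over every $\mathbf Z/c$-algebra, and*
$$n\ \le\ N_c(n)\ \le\ c\,n\prod_{p\mid c}\bigl(v_p(n)+1\bigr).$$
*In particular $N_c(n)=n^{1+o(1)}$, and $N_p(n)=O(n\log n)$ for fixed $p$.*

For points with values in many non-reduced rings, no extra factor is needed:

**1.3 Theorem.** *Let $G$ be a finite flat group scheme of order $n$ over any ring $R$. Let $S$ be an $R$-algebra which, as a ring, is the quotient of a domain by an integrally closed ideal. Then $g^n=1$ for all $g\in G(S)$.*

**1.4 Corollary.** *The group $G(S)$ is killed by $n$ in each of the following cases:*

1. *$S$ is a quotient of a Prüfer domain, for instance of a valuation ring.*
2. *$S$ is a principal ideal ring, for instance $\mathbf Z/N$ or $k[t]/(t^N)$.*
3. *$S=D/\mathfrak m^N$ for a regular local ring $(D,\mathfrak m)$.*

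Grothendieck asked whether every finite flat group scheme is killed by its order [SGA3, VIII, 7.3.1]. This holds over a reduced base [SGA3, VII$_A$, 8.5], and Deligne proved it for commutative groups [TateOort70, §1]. Schoof proved it over local Artin rings with $\mathfrak m^p=p\mathfrak m=0$ [Schoof01]. Schoof and Torti [Torti25] also treated certain non-commutative special fibers. In 2026 Mathew made public a counterexample of order 4 over a ring of characteristic 4 [Mathew26]. We do not use this example, but it raises the problem of how far the exponent can exceed the order.

Over a local Artin ring, filtering by powers of $\mathfrak m$ gives a bound which grows with the nilpotency index of $\mathfrak m$. The bound (1.1) is independent of this index and assumes nothing about the special fiber. We know of no earlier bound of nearly linear size.

We do not decide whether $n$ itself suffices over every $\mathbf F_p$-algebra. This does not follow from (1.3), because the coordinate ring of $G$ need not have the form required there.

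**1.5 Definitions and Notations.** Rings are commutative, while algebras may be non-commutative where we say so. *Finite flat* means finite locally free of constant rank, and the rank is the *order*. We say $G$ is *killed by $N$* if $g^N=1$ for every $R$-algebra $S$ and every $g\in G(S)$. We write $v_p$ for the $p$-adic valuation.

Here is an outline. By Cayley–Hamilton, a function on $G$ vanishing at $1,g,\dots,g^{n-1}$ also vanishes at $g^n$. In §3 we apply this to a product of $n$ translated functions and obtain
$$(g-1)(g^2-1)\cdots(g^n-1)=0$$
in the group algebra. The structure constants of $G$ no longer appear in this relation, and (1.1) follows in §4 by reducing it modulo $p$. For (1.3) we place $g$ in a commutative algebra of matrices which is a direct summand. In §5 a generic projection onto this algebra produces an eigenfunction for translation by $g$, and we take its norm. In §6 we pass to Hopf algebras, and show that Cayley–Hamilton alone cannot improve the factor $q$.

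Credits: The proof of (3.1) is modelled on Dedekind's lemma on the independence of characters. The norm argument in (5.1) is Deligne's. The use there of the norm of a linear form with indeterminate coefficients follows [KeelMori97, §5].

## §2 Points and Translations

Let $A$ be a Hopf algebra over $R$, with coproduct $\Delta$, counit $\varepsilon$ and augmentation ideal $I$. In §§2 and 3 we do not assume that $A$ is commutative.

The dual $A^*=\operatorname{Hom}_R(A,R)$ is an associative algebra under convolution, with unit $1=\varepsilon$. A *point* is an $R$-algebra map $g:A\to R$. We write $f(g)$ for its value on $f$. The points form a subgroup of the units of $A^*$. If $G=\operatorname{Spec}A$ is a group scheme, this subgroup is $G(R)$.

For $z\in A^*$ the image $c(z)=z(A)$ is an ideal of $R$. Since $zz'=(z\otimes z')\circ\Delta$, we have
$$c(zz')\subset c(z)\,c(z').\tag{2.1}$$
For a point $g$ put
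$$J(g)=c(g-1)=\{f(g): f\in I\}.$$
This is the ideal of the locus in $\operatorname{Spec}R$ where $g=1$.

Translation by $g$ is the algebra automorphism $\sigma_g=(g\otimes\mathrm{id})\circ\Delta$ of $A$. It satisfies $(\sigma_gf)(y)=f(gy)$.

**2.2 Definition.** A point $g$ is *integral of degree $n$* if $P(g)=0$ in $A^*$ for some monic $P\in R[T]$ of degree $n$.

**2.3 Lemma.** *If $A$ is locally free of rank $n$, every point is integral of degree $n$.*

*Proof.* Let $P$ be the characteristic polynomial of $\sigma_g$. Since $\varepsilon\circ\sigma_g^i=g^i$, we get $P(g)=\varepsilon\circ P(\sigma_g)=0$. ∎

## §3 The Product Relation

**3.1 Proposition.** *Let $R$ be any ring and $g$ a point which is integral of degree $n$. Then*
$$J(g)\,J(g^2)\cdots J(g^n)=0.$$
*In particular $(g-1)(g^2-1)\cdots(g^n-1)=0$ in $A^*$.*

*Proof.* Write $g^n=\sum_{i=0}^{n-1}r_ig^i$ with $r_i\in R$. Then
$$f(g^n)=\sum_{i=0}^{n-1}r_i\,f(g^i)\qquad\text{for all } f\in A.\tag{3.1.1}$$
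Given $f_1,\dots,f_n\in I$, put $f=\prod_{k=1}^n\sigma_g^{\,k-n}(f_k)$. Each $g^i$ is an algebra map, so
$$f(g^i)=\prod_{k=1}^n f_k(g^{\,i+k-n}).$$
For $0\le i<n$ the factor with $k=n-i$ is $f_k(1)=0$. Hence (3.1.1) gives
$$0=f(g^n)=f_1(g)\,f_2(g^2)\cdots f_n(g^n).$$
These products generate $J(g)\cdots J(g^n)$. The last assertion follows from (2.1). ∎

To turn this relation into a bound for the order, put
$$w(m)=\sum_{k=1}^m p^{v_p(k)}.$$
For $s<b$, exactly $p^{b-s}-p^{b-s-1}$ of the integers $1\le k\le p^b$ have $v_p(k)=s$. For any $m$, at most $m/p^s$ of the integers $1\le k\le m$ do. Thus
$$w(p^b)=p^b\bigl(1+b(1-1/p)\bigr),\qquad w(m)\le m(1+\log_p m).\tag{3.2}$$

**3.3 Lemma.** *Let $(R,\mathfrak m)$ be a local ring with $p^e=0$. Let $E$ be an associative $R$-algebra which is finite as a module, and let $h\in E$ be such that $h-1$ is nilpotent modulo $\mathfrak mE$.*

1. *For $k\ge1$ we have $h^k-1=(h^{p^{v_p(k)}}-1)\,u_k$, where $u_k\in\mathbf Z[h]$ is a unit of $E$.*
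2. *If $(h-1)(h^2-1)\cdots(h^m-1)=0$ and $p^t\ge w(m)$, then $h^{p^{t+e-1}}=1$.*

*Proof.* (1) Write $k=p^sl$ with $p\nmid l$, and put $u_k=\sum_{i=0}^{l-1}h^{ip^s}$. Modulo $\mathfrak mE$ this is $l$ plus a nilpotent, hence a unit. By Nakayama's Lemma it is a unit of $E$.

(2) Cancelling the units $u_k$ gives $\prod_{k=1}^m(h^{p^{v_p(k)}}-1)=0$. In $\mathbf F_p[T]$ we have
$$\prod_{k=1}^m\bigl(T^{p^{v_p(k)}}-1\bigr)=(T-1)^{w(m)},$$
and this divides $(T-1)^{p^t}=T^{p^t}-1$. So $h^{p^t}\in 1+p\,\mathbf Z[h]$. For $i\ge1$ the $p$-th power map sends $1+p^i\mathbf Z[h]$ into $1+p^{i+1}\mathbf Z[h]$. Applying it $e-1$ times gives the result. ∎

## §4 Proof of Theorem 1.1

The hypotheses are preserved by base change. So it suffices to show, for $g\in G(R)$, that $g^{p^{e-1}qn}=1$, and that $J(g^n)^{a+1}=0$ when $e=1$. (The assertion about $J$ is the case of the universal point.)

Both $G$ and $g$ are defined over a finitely generated subring, so we may take $R$ Noetherian. The vanishing of an ideal can be checked on strict henselizations. So we may assume that $(R,\mathfrak m)$ is strictly henselian, with residue characteristic $p$.

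We use the connected–étale sequence [Tate97, 3.7]. The identity component $G^0$ is a finite flat normal subgroup of order $p^b$ for some $b\le a$. The quotient $G/G^0$ is étale, hence constant, of order $n/p^b$. Therefore
$$h=g^{n/p^b}\in G^0(R).$$

Let $E$ be the dual of the coordinate ring of $G^0$. It is free of rank $p^b$. The special fiber of $G^0$ has a single point, so $h\equiv1$ modulo $\mathfrak mE$. By (2.3) and (3.1),
$$\prod_{k=1}^{p^b}J(h^k)=0,\qquad \prod_{k=1}^{p^b}(h^k-1)=0.\tag{4.1}$$
By (3.2) we have $qp^b\ge w(p^b)$. So (3.3.2) gives $h^{p^{e-1}qp^b}=1$, that is, $g^{p^{e-1}qn}=1$.

Now let $e=1$, and fix $s$ with $0\le s\le b$. Then $h^{p^b}-1=(h^{p^s}-1)^{p^{b-s}}$. By (3.3.1) and (2.1), we have $J(h^{p^s})\subset J(h^k)$ whenever $v_p(k)=s$. There are at most $p^{b-s}$ such $k\le p^b$. Using (2.1) again,
$$J(g^n)=J(h^{p^b})\ \subset\ J(h^{p^s})^{p^{b-s}}\ \subset\prod_{k\le p^b,\ v_p(k)=s}J(h^k).$$
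Multiplying over $s$ and applying (4.1) gives $J(g^n)^{b+1}=0$. ∎

*Proof of (1.2).* The constant group $\mathbf Z/n$ gives the lower bound. Write $c=\prod p^{e_p}$. A $\mathbf Z/c$-algebra is a product of $\mathbf Z/p^{e_p}$-algebras. By (1.1), a group scheme of order $n$ over it is killed by $n\prod_{p\mid c}p^{e_p-1}q_p$, where $q_p$ is the number $q$ for the prime $p$. By minimality, $q_p<p\,(v_p(n)+1)$. ∎

## §5 Commutative Summands

Let $G=\operatorname{Spec}A$ be finite flat of order $n$ over an arbitrary ring $R$. Let $E$ be an associative $R$-algebra which is finite free as a module. We write $E^\times$ for the group functor $S\mapsto(E\otimes S)^\times$.

**5.1 Proposition.** *Let $\rho:G\to E^\times$ be a homomorphism and $g\in G(R)$. Suppose that $\gamma=\rho(g)$ lies in a commutative subalgebra $C\subset E$ such that $C$ and $E/C$ are free $R$-modules. Then $\gamma^n=1$.*

Only the one element $\gamma$ is required to lie in $C$.

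*Proof.* Cayley–Hamilton for left multiplication on $E$ shows that $\gamma^{-1}\in R[\gamma]\subset C$. Let $\nu\in R^\times$ be the determinant of multiplication by $\gamma$ on $C$.

Let $x\in(E\otimes A)^\times$ be the image of the universal point of $G$. Let $\sigma=\sigma_g$ act on every tensor product through the factor $A$. Since $\rho$ is a homomorphism, $\sigma(x)=\gamma x$.

Choose bases of $E$ and $C$. Let $\xi:E[\xi]\to C[\xi]$ be the linear map whose matrix entries $\xi_{ij}$ are independent indeterminates, fixed by $\sigma$. Define an $A[\xi]$-linear endomorphism $M$ of $C\otimes A[\xi]$ by
$$M(z)=\xi(zx).$$
Applying $\sigma$ to the entries of its matrix gives $\sigma(M)=M\circ\gamma$. Put
$$\delta=\det M,\qquad v=\operatorname{adj}(M)(1),$$
and regard both as elements of the commutative ring $C\otimes A[\xi]$. Since $\operatorname{adj}(M\circ\gamma)=\operatorname{adj}(\gamma)\circ\operatorname{adj}(M)$, we have
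$$\sigma(\delta)=\nu\,\delta,\qquad \sigma(v)=\nu\gamma^{-1}v.$$

Let $\operatorname{Nm}:C\otimes A[\xi]\to C[\xi]$ be the norm of this locally free extension of rank $n$. It is multiplicative and $\sigma$-invariant, and it is the $n$-th power map on $C[\xi]$. Hence
$$(\nu^n-1)\operatorname{Nm}(\delta)=0,\qquad(\nu^n\gamma^{-n}-1)\operatorname{Nm}(v)=0.\tag{5.1.1}$$

**Claim.** *The coefficients of $\operatorname{Nm}(\delta)$ generate the unit ideal of $C$, and so do those of $\operatorname{Nm}(v)$.*

Let $\chi:C\to k$ be a ring map to an algebraically closed field. We must show that both norms have nonzero image in $k[\xi]$. The norm of an element of $(A\otimes k)[\xi]$ is the product, with multiplicities, of its values at the points $y\in G(k)$. So it is enough to show that $\delta(y)$ and $\chi(v(y))$ are nonzero polynomials for each $y$.

The map $C\otimes k\to E\otimes k$ is injective because $E/C$ is free, and $x(y)$ is a unit. So $z\mapsto z\,x(y)$ has a linear left inverse $\xi_0:E\otimes k\to C\otimes k$. At $\xi=\xi_0$ the endomorphism $M(y)$ is the identity, and both polynomials take the value $1$. This proves the Claim.

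In (5.1.1) the constants $\nu^n-1$ and $\nu^n\gamma^{-n}-1$ kill all coefficients of the respective norms. By the Claim both constants vanish. Thus $\gamma^n=1$. ∎

**5.2 Lemma.** *Let $S$ be a nonzero quotient of a valuation domain $V$. Every $\gamma\in M_n(S)$ lies in a commutative subalgebra $C$ such that $C$ and $M_n(S)/C$ are free.*

*Proof.* Lift $\gamma$ to $\tilde\gamma\in M_n(V)$. Let $K$ be the fraction field of $V$, and put $\tilde C=K[\tilde\gamma]\cap M_n(V)$. The module $M_n(V)/\tilde C$ is finitely generated and torsion free, hence free. So $\tilde C$ is a direct summand, and is also free. Take $C=\tilde C\otimes_VS$. ∎

*Proof of (1.3).* Write $S=D/\mathfrak a$. The integral closure of $\mathfrak a$ is $\bigcap_V(\mathfrak aV\cap D)$, where $V$ runs over the valuation rings between $D$ and its fraction field [HunekeSwanson06, 6.8.2]. So $S$ embeds in $\prod_V V/\mathfrak aV$. Since $G$ is affine, we may assume that $R=S$ is a nonzero quotient of a valuation domain.

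Then $A^*$ is free of rank $n$. Let $\rho$ be the representation of $G$ on $A^*$ by left multiplication. By (5.2) and (5.1) we have $\rho(g)^n=1$. Evaluating on $1\in A^*$ gives $g^n=1$. ∎

*Proof of (1.4).* (1) The local rings of a Prüfer domain are valuation rings, so all its ideals are integrally closed.

(2) A principal ideal ring is a finite product of quotients of principal ideal domains [Hungerford68]. Apply (1) to each factor.

(3) The ideal $\mathfrak m^N$ is contracted from the $\mathfrak m$-adic valuation ring, so it is integrally closed. ∎

## §6 Relations to Hopf Algebras

Orders of group-like elements in finite projective Hopf algebras are studied in [KadisonStolin01, §7]. Since §3 does not use commutativity, it gives a uniform bound in that setting as well.

**6.1 Proposition.** *Let $(R,\mathfrak m)$ be a local ring with $p^e=0$. Let $H$ be a Hopf algebra, free of rank $n$ over $R$, not necessarily commutative or cocommutative. Then every group-like element $g\in H$ has order less than $p^e\,n\,(1+\log_pn)$.*

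*Proof.* Regard $g$ as a point of $A=H^*$. By (3.1), some $J(g^k)$ with $k\le n$ lies in $\mathfrak m$. So $g$ has order at most $n$ modulo $\mathfrak m$. Let $r$ be the prime-to-$p$ part of this order, and put $h=g^r$ and $m=\lfloor n/r\rfloor$.

If $r\nmid k$ then $J(g^k)=R$. So (3.1) reads $J(h)\cdots J(h^m)=0$, and (2.1) gives $(h-1)\cdots(h^m-1)=0$. Modulo $\mathfrak m$ the element $h$ has $p$-power order, so $h-1$ is nilpotent there. By (3.3.2) the order of $h$ is less than $p^ew(m)$. Now use (3.2) and $rm\le n$. ∎

**6.2 Example.** For points which are merely integral of degree $n=p^a$, the factor $q$ of (1.1) does occur.

Let $R=\mathbf F_p[t]/\bigl((t-1)^{w(n)}\bigr)$. By (3.2) the unit $t$ has order exactly $N=qn$. Also $(t-1)(t^2-1)\cdots(t^n-1)=0$ in $R$. Let $g=t\in\mu_N(R)$. The dual of the coordinate ring of $\mu_N$ is the product algebra $R^N$, in which $g=(t^j)_{0\le j<N}$.

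Put $P(T)=\prod_{i=0}^{n-1}(T-t^i)$. Clearly $P(t^j)=0$ for $j<n$. For $j\ge n$,
$$P(t^j)=t^{n(n-1)/2}\binom jn_{\!t}\,(t-1)(t^2-1)\cdots(t^n-1)=0,$$
where $\binom jn_t\in\mathbf Z[t]$ is the Gaussian binomial coefficient. So $g$ is integral of degree $n$ and has order $qn$.

**6.3 Remark.** The group scheme in (6.2) has order $qn$, so it is not a counterexample to Grothendieck's question. It shows that removing $q$ from (1.1) would require more than the Cayley–Hamilton relation (2.3).
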